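# Quantum time delay in chaotic scattering: a proof of the periodic orbit approach for generic open surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Wigner–Smith time delay of a negatively curved cavity with hyperbolic leads, in a weak magnetic field. For almost every metric in a smooth random family, and however thick the repeller, we prove that the trapped periodic orbits give the time delay at every high energy, with an explicit error. For each such system we obtain the limits of the energy correlators of all orders. The diagonal approximation is exact in this limit, and the limiting distribution is in general not Gaussian. Gaussian statistics and the random matrix correlator for the breaking of time reversal symmetry are recovered for a sequence of weakly open cavities.

## I. Introduction

The Wigner–Smith time delay [1] is the energy derivative of the total scattering phase. Because it is also a density of states, it has a formal expansion in the periodic orbits that never leave the scatterer [2]. Eckhardt [3] used this expansion to calculate the energy correlator. Vallejos, Ozorio de Almeida and Lewenkopf [4] derived the expansion from a quantum Poincaré map and extended the correlator to partly broken time reversal symmetry. Their answer is the leading term of the random matrix result [5]. Kuipers and Sieber [6] added several off-diagonal orders, and the diagrammatic theory has since been carried further [7].

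These calculations assume that semiclassical sums represent the time delay at a sharp energy, and that only selected families of orbits survive the energy average. As Ref. [4] points out, the accuracy is not controlled. The difficulty is clear on a surface of curvature $-1$. If the repeller has topological entropy $\delta$, the escape rate is $1-\delta$, and the orbit sum converges absolutely only for $\delta<1/2$. In that range Selberg's zeta function justifies it [8]. Universality, however, is expected for $\delta$ close to $1$. For such thick repellers one knows resonance-free strips [9], and Weyl laws for the scattering phase with remainders that are positive powers of the wavenumber [10]. These results do not determine the fluctuations.

The closest rigorous work is by Moy [11], who justified the diagonal approximation for closed systems in the random model of Ingremeau and Vogel [12]. There the perturbation changes with $\hbar$, and the density of states is smoothed so that only periods below a small multiple of $|\log\hbar|$ occur. Such orbits are well separated in phase space. Here we treat one fixed system without smoothing. This requires arbitrarily large multiples of $|\log\hbar|$, at which orbits do follow one another closely.

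Our model starts from an orientable, non-elementary, convex co-compact hyperbolic surface $X=\Gamma\backslash\mathbb H$, with metric $g_0$ and any $\delta\in(0,1)$. It consists of a compact convex core and finitely many funnels. Let $r$ be the $g_0$-distance to the core. The cavity is $\mathcal R=\{r\le3\}$ and the leads are $\mathcal L=\{r>3\}$.

Fix a smooth nonincreasing function $\zeta$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For each $j$ choose a maximal $2^{-j}$-separated set $\{x_{ji}\}$ in $\{r\le2\}$, and put

$$
g=e^{2\varphi}g_0,\qquad \varphi=a\sum_{j\ge j_0}2^{-j^{5/4}}\sum_i\omega_{ji}b_{ji},\qquad b_{ji}(x)=\zeta\big(2^jd_{g_0}(x,x_{ji})-2\big). \tag{1}
$$

The $\omega_{ji}$ are independent, with a common density in $C_c^\infty(-1,1)$. We take $j_0$ large enough for the bumps to be supported in embedded discs in $\mathcal R$, and $a>0$ sufficiently small. Every realization is a $C^\infty$ metric, independent of the energy.

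Let $\alpha$ be a real smooth one-form supported in $\mathcal R$. Let $G(k)=(P-k^2)^{-1}$, where $P=-(\nabla-iB\alpha)^2-\frac14$. We define the time delay through the excess density of states,

$$
\tau(k,B)=4k\lim_{\eta\downarrow0}\int_X \mathrm{Im}\big[G(k+i\eta;x,x)-\mathbf 1_{\mathcal L}(x)\,G_{\mathbb H}(k+i\eta;x,x)\big]dx , \tag{2}
$$

where $G_{\mathbb H}$ is the Green function of the hyperbolic plane. This is the Krein–Friedel form of $-i\,\partial_k\log\det S$, up to a reference term that depends only on the leads [8]. Time is measured by length, and we do not divide by the number $\Lambda$ of open channels. We write $\tau=k\mathcal A+\tau^{fl}$, where $\mathcal A$ is the area of $\mathcal R$.

Let $\nu$ label the primitive closed geodesics, counting an orbit and its time reverse once. Each has a length $\ell_\nu$, a flux $\Phi_\nu=\oint_\nu\alpha$ and a monodromy matrix $M_\nu$. Put $A_{\nu m}=|\det(M_\nu^m-1)|^{-1/2}$ for $m\geq1$, and let $\gamma>0$ be the classical escape rate.

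**Theorem 1.** *For almost every metric (1), for all $C,\kappa>0$ and all sufficiently large $k$,*

$$
\tau^{fl}(k,B)=4\sum_{\nu,m}\ell_\nu A_{\nu m}\,\zeta(m\ell_\nu-L)\cos(mB\Phi_\nu)\cos(mk\ell_\nu)+O\Big(k^\kappa\big(e^{-\gamma L/2}+k^{-1}\big)\Big), \tag{3}
$$

*uniformly for $|B|\le C$ and $0\le L\le C\log k$. In particular $\tau^{fl}=O(k^\kappa)$.*

To describe the statistics, take independent uniform phases $\theta_\nu$ and define

$$
\xi(\varepsilon,B)=4\sum_{\nu,m}\ell_\nu A_{\nu m}\cos(mB\Phi_\nu)\cos m(\theta_\nu+\varepsilon\ell_\nu). \tag{4}
$$

**Theorem 2.** *For almost every metric (1) the following holds. Fix $0<\beta\leq1$, and let $\langle\cdot\rangle$ be the average over $k\in[k_0,k_0+\Delta k]$, where $k_0^\beta\le\Delta k\le k_0$. For every $q$ and all $\varepsilon_i,B_i$,*

$$
\lim_{k_0\to\infty}\Big\langle\prod_{i=1}^q\tau^{fl}(k+\varepsilon_i,B_i)\Big\rangle=\mathbb E_\theta\prod_{i=1}^q\xi(\varepsilon_i,B_i). \tag{5}
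$$

*The joint distributions converge as well.*

No average over metrics is taken in (3) or (5).

Several of our tools have precedents. Local random bumps were used to decorrelate orbits in [11,12], and local perturbations to separate lengths in [13]. Gossart [14] used a fixed random function with many scales to study traces of transfer operators. Faure [15] reached arbitrary logarithmic times in a trace formula for quantum maps. The main additional step here is a bound on the total weight of all groups of orbits that shadow one another.

Section II derives Theorem 1 from a cancellation estimate. Section III proves that estimate and Theorem 2. In Section IV we obtain the universal crossover correlator of Ref. [4] and discuss when it applies. Section V concludes.

## II. Time delay and trapped periodic orbits

We construct a Green function from paths of logarithmic length, show that it approximates the exact one in trace norm, and evaluate its trace. Constants $c,C$ may change from line to line. The symbol $\asymp$ means equality up to bounded factors, and $O(k^{-\infty})$ means smaller than every power of $k$.

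*Classical weights.* For small $a$ the curvature lies in $[-2,-\frac12]$, and $\cosh r$ is strictly convex for $r\ge1$. Closed geodesics therefore stay in $r\le1$. So does a geodesic segment with ends in $r\le10$, apart from end pieces of bounded length.

On the universal cover, let $d(x,y)$ be the distance. Let $J(x,y)$ be the length at $x$ of the normal Jacobi field that vanishes at $y$ with unit derivative. Fix a base point $o$. We use two standard facts of negative curvature [16], with constants uniform in $\omega$.

* The group $\Gamma$ is free, and $w\mapsto wo$ embeds its Cayley tree quasi-isometrically. Images of tree paths stay within bounded distance of the corresponding geodesics (the Morse lemma).
* For $d\ge c$, moving the ends a bounded distance changes $J$ by a bounded factor, and $J$ is multiplicative along a geodesic up to bounded factors. Also $A_{\nu m}^{-2}\asymp J$, evaluated over $m$ periods.

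For a reduced word $w\neq1$ put $W(w)=e^{\gamma d(o,wo)}/J(o,wo)$, and put $W(1)=1$. Then

$$
W(w^{-1})=W(w),\qquad W(uv)\asymp W(u)W(v)\ \ (uv\text{ reduced}),\qquad \sum_{|w|=n}W(w)\asymp1 . \tag{6}
$$

The last relation expresses the definition of $\gamma$ by topological pressure. At $a=0$ one has $\gamma=1-\delta$, so $\gamma$ is bounded below for small $a$.

*Smooth dependence of long geodesics.* Consider a variation $e^{2sf}g$ within the family (1), with $f$ in a bounded subset of $C^\infty$. Call a function of $(x,y,s)$ *tame* if it and each of its derivatives are bounded by a polynomial in $d(x,y)$.

**Lemma 1.** *Let $c(t)$, $0\le t\le1$, be the geodesic from $y$ to $x$. Its derivatives in $(t,x,y,s)$ are bounded by polynomials in $d$. The functions $d^2$, $\int_c\alpha$ and $\log\Theta$, where $\Theta=J/d$, are tame. For a closed geodesic, the $s$-derivatives of its position, length, flux and $\log A_{\nu m}$ are bounded by polynomials in its length.*

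*Proof.* Differentiate the geodesic equation covariantly with respect to $(x,y,s)$. Each derivative solves an inhomogeneous Jacobi equation with bounded values at $t=0,1$. In a parallel frame its components satisfy
$$-v''+Qv=F,\qquad 0\le Q\le2d^2 .$$
The source $F$ is a polynomial, with bounded coefficients, in $\dot c$, the derivatives of lower order and their $t$-derivatives. The maximum principle bounds $|v|$ by its boundary values plus $\sup|F|$. The equation then bounds the $t$-derivatives of $v$. Induction proves the first claim, and with it the claims for $d^2=|\dot c|^2$ and $\int_c\alpha$.

Since $\frac12\Delta d^2=2+d\,\partial_d\log\Theta$, we have
$$\log\Theta(x,y)=\int_0^1\big[\tfrac12\Delta d^2(c(t),y)-2\big]\frac{dt}t .$$
The bracket vanishes at $t=0$, so $\log\Theta$ is tame.

Now let $w$ translate a lifted closed geodesic by its length $\ell$. In Fermi coordinates about it, the metric is $d\rho^2+e(\rho,t)^2dt^2$, with $e\ge\cosh(\rho/\sqrt2)$ and $\partial_\rho^ne=O(e)$. Comparison with curvature $-\frac12$ gives $d(x,wx)-\ell\ge c\min(\rho^2,|\rho|)$. The function $d(x,wx)$ is convex in $\rho$, so

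$$
|\partial_\rho d(x,wx)|\ge c\min(|\rho|,1),\qquad \partial_\rho^2d(x,wx)\big|_{\rho=0}=\frac{A_{\nu m}^{-2}}{J(x,wx)}\ge c . \tag{7}
$$

The equality is the usual expression of the monodromy matrix through its generating function $d$. The implicit function theorem, applied to $\partial_\rho d=0$, gives the remaining claims. ∎

*The cancellation estimate.* Let $w$ label either the closed geodesics, or the geodesics in $X$ between two given points of $\{r\le10\}$. Write $\ell_w$ and $J_w$ for their lengths and Jacobi factors. We call
$$\mathcal S=\sum_wa_we^{ik\ell_w}$$
an *admissible sum beyond $L$* if two conditions hold:

* $a_w$ vanishes unless $\max(L,c)\le\ell_w\le C\log k$;
* $a_wJ_w^{1/2}$ and each of its derivatives in a single variable $\omega_{ji}$ are bounded by a power of $\log k$, uniformly in $w,\omega,j,i$.

**Proposition 1.** *For an admissible sum and every $\kappa>0$,*
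$$\mathbb P\big(|\mathcal S|>k^\kappa e^{-\gamma L/2}\big)=O(k^{-\infty}).$$

The proof is in Section III and uses only the material above.

The sums we shall meet depend on $(k,B,L,x,y)$, with Lipschitz constants polynomial in $k$. On each dyadic interval $k_*\le k\le2k_*$, apply Proposition 1 on a net of polynomially many parameter values. The Borel–Cantelli lemma then gives, almost surely and uniformly in the parameters,

$$
|\mathcal S|\le k^{o(1)}e^{-\gamma L/2}. \tag{8}
$$

*The truncated Green function.* We use Hadamard's construction on the universal cover [17]. Let $F_n(d)=(\partial/\partial k^2)^n\,\frac i4H_0^{(1)}(kd)$. For $n\ge1$ these functions satisfy $(-\Delta_{\mathbb R^2}-k^2)F_n=nF_{n-1}$ and $F_n'=-\frac d2F_{n-1}$. Put

$$
u_0=\Theta^{-1/2}e^{iB\int_c\alpha},\qquad u_n(x,y)=-u_0(x,y)\int_0^1t^{n-1}\big(u_0^{-1}Pu_{n-1}\big)(c(t),y)\,dt .
$$

These solve the transport equations, so that
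$$(P-k^2)\sum_{n\le N}u_nF_n=\delta_y+(Pu_N)F_N .$$
By Lemma 1 every $u_n/u_0$ is tame. For $d\ge c$, the Hankel asymptotics give

$$
\sum_{n\le N}u_nF_n=\frac{e^{ikd+i\pi/4+iB\int_c\alpha}}{\sqrt{8\pi kJ}}\,\big(1+k^{-1}v\big), \tag{9}
$$

with $v$ tame, uniformly in $k$.

Take $T=C_*\log k_*$, with $C_*$ so large that $T\ge L$ and $e^{-\gamma T/2}\le k^{-30}$. Define

$$
G_T(x,y)=\sum_{w\in\Gamma}\Big[\zeta(d-T)\sum_{n\le N}u_nF_n\Big](x,wy),\qquad (P-k^2)G_T=1+E_T .
$$

Consider $E_T(x,y)$ and its first four $x$-derivatives, for $x,y$ in $r\le10$. The terms in which $\zeta$ is differentiated are admissible sums beyond $T$, multiplied by at most $k^{9/2}$. The terms containing $(Pu_N)F_N$ add up to $O(k^{5-N}e^{CT})$, with $C$ independent of $N$. Taking $N$ large and using (8), we obtain

$$
E_T=O(k^{-25})\quad\text{in }C^4 . \tag{10}
$$

In the same region $G_T$ has $L^2$ operator norm $O(1)$. Indeed, the paths of bounded length give an integrable kernel, and the others give $k^{-1/2}$ times an admissible sum.

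*Removing the truncation.* We join $G_T$ to an outgoing solution in the leads, as in other resolvent gluing arguments [18]. Let $\chi_n=\zeta(2(r-n))$. Let $G_c$ be the Green function of the complete hyperbolic cylinders that extend the funnels. It is a convergent sum of images of $G_{\mathbb H}$. Set

$$
U=[P,\chi_7]G_T\chi_5+(\chi_7-\chi_4)E_T\chi_5,\qquad V=\chi_7G_T\chi_5-(1-\chi_3)G_cU .
$$

Since $U$ is supported in $r\ge4$,

$$
(P-k^2)V=\chi_5+E,\qquad E=\chi_4E_T\chi_5+[P,\chi_3]G_cU=\chi_5E .
$$

We need $G_cU$ only at points $x$ with $3\le r(x)\le5.5$. The first term of $U$ gives integrals over points $z$ with $7\le r(z)\le7.5$. Their phases are $k[d_{\mathbb H}(x',z)+d(z,y')]$, where $x',y'$ are images of $x,y$. Both paths reach $z$ from $r\le5.5$. By convexity of the funnel, both distances increase with $r(z)$ at a rate bounded below.

Each integration by parts in $r(z)$ therefore gains $k^{-1}$, and by Lemma 1 costs only a power of $T$. There are $e^{O(T)}$ images $y'$, so the total is $O(k^{-\infty})$, with all $x$-derivatives.

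The second term of $U$ is controlled by (10), since elliptic regularity bounds $G_c$ locally from $H^4$ to $H^6$ by $O(k^6)$. Hence $E$ and $\chi_5(1-\chi_3)G_cU$ are $O(k^{-15})$ as maps $L^2\to H^4$. Both are compactly supported, so the same bound holds in trace norm.

These estimates persist at $k+i\eta$ for sufficiently small $\eta>0$, where $G\chi_5=V(1+E)^{-1}$. The limit $\eta\downarrow0$ thus exists, and

$$
\|\chi_5G\chi_5\|=O(1),\qquad \|\chi_5(G-G_T)\chi_5\|_{\rm tr}=O(k^{-10}). \tag{11}
$$

*The leads.* We show that the part of (2) weighted by $1-\chi_5^2$ is $O(k^{-\infty})$. Between points of $r\ge5$, two applications of the resolvent identity give

$$
G=G_c+G_c\mathcal MG_c,\qquad \mathcal M=(1-[P,\chi_3]G)[P,\chi_4].
$$

The operator $\mathcal M$ is supported in $3\le r\le4.5$, and by (11) it is uniformly bounded from $H^1$ to $H^{-1}$. It therefore suffices to estimate the integrals against $1-\chi_5^2(z)$ of $(G_c-G_{\mathbb H})(z,z)$ and of $G_c(x,z)G_c(z,y)$, with derivatives in $x,y$ on that support.

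For $d\ge c$ we have $G_{\mathbb H}=e^{(ik-1/2)d}f(k,e^{-2d})$. The hypergeometric factor $f$ and its derivatives in $e^{-2d}$ are bounded uniformly in $k$. In funnel coordinates,
$$\cosh d=\cosh r\cosh r'\cosh(t-t')-\sinh r\sinh r' .$$
Each image term is consequently an integral $\int e^{ik\psi(r)}A(r)\,dr$ with $\psi'\ge c$. The decay of $G_{\mathbb H}$ compensates the area element $\cosh r$, so $\psi'$ and $A$ are smooth functions of $e^{-2r}$.

For $\eta>0$ we may integrate by parts without boundary terms. One integration makes the integral absolutely convergent uniformly in $\eta$, and each one gains $k^{-1}$. The sums over images converge geometrically, which proves the claim.

*The trace.* It remains to evaluate $4k\,\mathrm{Im}\int\chi_5^2\,G_T(x,x)\,dx$. The term $w=1$ gives $k\int\chi_5^2+O(k^{-1})$, because $\mathrm{Im}\,F_0(0)=\frac14$ and $F_n(0)=O(k^{-2})$ for $n\geq1$. The density subtracted in (2) is $k\tanh\pi k$. This leaves $k\mathcal A+O(k^{-1})$.

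Group the other $w$ into conjugacy classes, and unfold each integral to the cylinder around the corresponding closed geodesic. By (7) and integration by parts, the regions $|\rho|\ge\frac12$ contribute $O(k^{-\infty})$ in total.

For $|\rho|\le1$ we have $\chi_5=1$, and we take $\pm(d-m\ell_\nu)^{1/2}$ as integration variable. This change of variable is tame by (7) and Lemma 1. The phase is now exactly quadratic, so the stationary phase expansion and its remainder may be differentiated in $s$. By (7) and (9), each orientation of the orbit contributes

$$
\frac{i}{2k}\,\ell_\nu A_{\nu m}\,\zeta(m\ell_\nu-T)\,e^{im(k\ell_\nu\pm B\Phi_\nu)}+k^{-2}a_{\nu m}e^{imk\ell_\nu}.
$$

The last terms form $k^{-2}$ times an admissible sum. By (8) they contribute at most $k^{-1+o(1)}$ to $\tau$.

The leading terms give (3) with $T$ in place of $L$. Changing $T$ to $L$ removes an admissible sum beyond $L$, which is bounded by (8). This proves Theorem 1.

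## III. Correlations of the time delay

Moments of an orbit sum involve $q$-tuples of geodesics. We divide these into tuples whose phase is randomized by a single bump, and tuples whose total weight is small. The second class includes the encounter pairs of Sieber and Richter [19], but we do not need to classify its members.

Fix $q$. Choose $\mu$ and $j$ with

$$
(\log k)^{2/3}\le\mu\le C(\log k)^{3/4},\qquad 2^{-j}\asymp e^{-3\mu}.
$$

Condition on the variables of levels below $j$, and let $g'$ be the metric with all other variables set to zero. The omitted part of $\varphi$ is $O(2^{-2j})$ in every $C^n$ norm. By Lemma 1, restoring it changes the position, length and $\log J$ of any geodesic of length $O(\log k)$ by $o(2^{-j})$. Comparing (6) for the two metrics at $n\asymp\log k$ shows that $\gamma$ changes by $O(1/\log k)$. We may therefore compute all weights with $g'$, at the cost of bounded factors.

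Take $g'$-geodesics $\sigma_1,\dots,\sigma_q$ of the kind that occur in an admissible sum. Call the tuple *linked* if every unit tangent vector of every $\sigma_i$ over $\{r\le1\}$ lies within $e^{-\mu}$, up to sign, of a tangent vector of some $\sigma_{i'}$ with $i'\ne i$. Otherwise call it *free*.

**Lemma 2.** *For a free tuple let $\Psi=\sum n_i\ell_i$, with nonzero integers $n_i$. There is a variable $\omega_*$ of level $j$, determined by $g'$ and the tuple, such that $|\partial\Psi/\partial\omega_*|\ge k^{-o(1)}$ for all values of the unconditioned variables.*

*Proof.* Some $\sigma_i$ contains an arc of length $ce^{-\mu}$, meeting $\{r\le1\}$, whose tangents are at distance at least $\frac12e^{-\mu}$ from those of the other geodesics. Another geodesic that passes within $10\cdot2^{-j}$ of this arc must do so at an angle of at least $ce^{-\mu}$.

Each passage therefore comes that close to a part of the arc of length $O(2^{-j}e^{\mu})=O(e^{-2\mu})$. There are $O(\log k)$ passages, so they cannot cover the arc. Some point of it is thus farther than $10\cdot2^{-j}$ from all the other geodesics.

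Let $b_*$ be a bump of level $j$ centred within $2^{-j}$ of this point. After displacements of size $o(2^{-j})$, its support still meets only $\sigma_i$, and $\int_{\sigma_i}b_*\ge c2^{-j}$. The first variation of length gives

$$
\Big|\frac{\partial\Psi}{\partial\omega_*}\Big|=|n_i|\,a\,2^{-j^{5/4}}\int_{\sigma_i}b_*\ge\exp\big[-C(\log k)^{15/16}\big].\qquad∎
$$

**Lemma 3.** *For $\mu=(\log k)^{2/3}$,*

$$
\sum_{\rm linked}\ \prod_{i=1}^q J_i^{-1/2}e^{\gamma\ell_i/2}\le e^{O(\mu)} . \tag{12}
$$

*Proof.* We first translate the condition into words. Extend each $\sigma_i$ by a length $\mu$ at both ends, stopping if it leaves $r\le10$. Let $w_i$ be the reduced word joining the points of $\Gamma o$ nearest to the ends of a lift. The extension changes the word by $O(\mu)$ letters at each end. The assignment is therefore at most $e^{O(\mu)}$ to one, and the summand in (12) is at most $e^{O(\mu)}\prod W(w_i)^{1/2}$. The total number of letters is $n=O(\log k)$.

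Call the first and last $C\mu$ letters of each word exceptional. Any other letter corresponds to a point of $\sigma_i$ in $r\le1$, far from its ends. Since the tuple is linked, another extended geodesic stays within unit distance for a time $\mu/2$ on both sides of that point. By the Morse lemma, the two tree paths coincide over that stretch, except for boundedly many edges at its ends.

Define the *window* at a position to be the subword of radius $h=\lfloor c\mu\rfloor$ centred there. For small $c$ we have shown that the window at each non-exceptional position occurs at another position, possibly inverted.

Next we distribute the weight over positions. Put $h'=\lfloor\sqrt h\rfloor$. For each position $p$ that has a complete window, define
$$f(p)=W(\text{subword of radius }h'\text{ centred at }p)^{1/(2h'+1)} .$$
By (6), $f(p)\le e^{C/h'}$, and $f$ takes the same value on equal or inverse windows. For an interval $I$ of such positions,

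$$
\prod_{p\in I}f(p)=W(I)\,e^{O(h'+|I|/h')}, \tag{13}
$$

where $W(I)$ is the weight of the subword on $I$. To see this, split the positions into residue classes modulo $2h'+1$. Each class tiles $I$ up to $O(h')$ letters. Apply (6) to each tiling and take the geometric mean.

We now encode the tuple by a parsing of Ziv–Lempel type [20]. Scan the words in order, using the following rules.

1. At an exceptional position, record the letter and advance by one.
2. Otherwise, if the window or its inverse has occurred with an earlier centre, record that centre and the orientation, and advance by $h$.
3. Otherwise call the position *fresh*, record the letter and advance by one.

The letters passed in rule 2 are recovered by reading forwards from the earlier centre, or backwards with inversion. The record therefore determines the tuple.

Rule 2 is used at most $n/h$ times, so the fresh positions form at most $n/h+q$ intervals. All the data other than the letters in these intervals can be chosen in $\exp O(\mu+(n/h)\log n)$ ways.

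Fresh windows are distinct, even up to inversion, and each occurs a second time. Every fresh factor $f(p)$ thus appears at least twice in the product over all positions. Applying (13) to the whole words and then to the fresh intervals, we find

$$
\prod_iW(w_i)^{1/2}\le e^{O(\mu+n/h')}\prod_{p\ \rm fresh}f(p)\le e^{O(\mu+n/\sqrt h)}\prod_{I\ \rm fresh}W(I).
$$

By (6), summing over the letters of one fresh interval gives a bounded factor. The total is therefore $\exp O(\mu+n/\sqrt h+(n/h)\log n)=e^{O(\mu)}$. ∎

*Proof of Proposition 1.* Take $q$ even and $\mu=(\log k)^{2/3}$, and expand $|\mathcal S|^q$. A tuple has phase $k\Psi$, with $\Psi=\sum\pm\ell_i$.

For a free tuple, integrate by parts in $\omega_*$. By Lemmas 1 and 2, each integration gains $k^{-1+o(1)}$. The number of tuples is polynomial in $k$, so the free ones contribute $O(k^{-\infty})$. Lemma 3 bounds the linked ones, and hence

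$$
\mathbb E\big(|\mathcal S|^q\,\big|\,g'\big)\le k^{o(1)}e^{-q\gamma(g')L/2}.
$$

Markov's inequality bounds the required probability by $k^{-q\kappa+o(1)}$. Since $q$ is arbitrary, the proposition follows. ∎

*Proof of Theorem 2.* Let $k_*$ be the dyadic number with $k_*\le k_0<2k_*$. Take $L=\beta'\log k_*$, with $\beta'>0$ small. Theorem 1 gives $|\tau^{fl}|\le k^{o(1)}$, and it makes the truncation error a negative power of $k$. We may thus replace each factor in (5) by its truncated sum.

Expanding the product gives at most $k_*^{Cq\beta'}$ terms with phases $k\Psi$, where $\Psi=\sum\pm m_i\ell_{\nu_i}$. Call a term balanced if the signed repetitions of each primitive orbit add up to zero. The balanced terms are independent of $k$. Their sum is exactly the moment of the series (4), truncated in the same way.

Put $L_1=(\log k_*)^{3/4}$. The unbalanced terms are of three kinds.

(a) The total length exceeds $L_1$, and the tuple is linked at $\mu=(\log k_*)^{2/3}$. By Lemma 3 these terms add up to at most $\exp[O(\mu)-\gamma L_1/2]$, which tends to zero.

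(b) The total length exceeds $L_1$, and the tuple is free. Lemma 2 applies to $\Psi$.

(c) The total length is at most $L_1$. Write $\Psi$ as a nonzero integer combination of lengths of distinct primitive orbits. Two such orbits cannot have tangents within $e^{-CL_1}$ for large $C$. Otherwise their periodic words would share a subword longer than the sum of the periods, and the orbits would coincide by the theorem of Fine and Wilf [21]. Lemma 2 therefore applies with $\mu=CL_1$.

In cases (b) and (c), $\Psi$ is monotone in $\omega_*$, and
$$\mathbb P\big(|\Psi|\le k_*^{-\beta/2}\,\big|\,g'\big)\le k_*^{-\beta/2+o(1)} .$$
Choose $\beta'$ with $Cq\beta'<\beta/4$. The union bound over all terms is then summable over dyadic $k_*$. Almost surely, all these terms eventually have $|\Psi|>k_*^{-\beta/2}$. Since $|\langle e^{ik\Psi}\rangle|\le2/(|\Psi|\Delta k)$, their total average tends to zero.

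This event does not involve $\varepsilon_i$ or $B_i$, and countably many pairs $(q,\beta)$ suffice.

Finally, the contributions of different $\nu$ to (4) are independent, centred and bounded. The squares of their bounds are summable, by (6) and $\gamma>0$. Hoeffding's inequality shows that the series converges in every $L^q$ and has sub-Gaussian tails. This proves (5), and it shows that the moments determine the joint law. ∎

For $q=2$, Theorem 2 gives the limiting energy correlator between fields $B$ and $B'$:

$$
K_\tau(\varepsilon;B,B')=2\,\mathrm{Re}\big[D(\varepsilon,B-B')+D(\varepsilon,B+B')\big], \tag{14}
$$

$$
D(\varepsilon,b)=2\sum_{\nu,m}\ell_\nu^2A_{\nu m}^2\,e^{im\varepsilon\ell_\nu}\cos(mb\Phi_\nu).
$$

For $B=B'$ this is the diagonal sum of Ref. [4], with identical and time-reversed partners. The higher moments contain further information. For example, at $B=0$,

$$
\lim\big\langle(\tau^{fl})^3\big\rangle=48\sum_\nu\ell_\nu^3\sum_{m,m'\ge1}A_{\nu m}A_{\nu m'}A_{\nu,m+m'}>0 . \tag{15}
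$$

## IV. Comparison with random matrix theory

In Ref. [4] the diagonal sum is evaluated with an asymptotic sum rule and an exponential model for magnetic dephasing. We now derive the resulting formula with an error bound, starting in constant curvature with a closed form $\alpha$.

Write the lowest eigenvalue of $-(\nabla-ib\alpha)^2$ as $\lambda_b=\gamma_b(1-\gamma_b)$, with $\gamma_b<\frac12$. Then $\gamma_0=\gamma$ [22], and $\gamma_b\ge\gamma$ by the diamagnetic inequality.

**Proposition 2.** *Fix $0<c_0<\frac14$. Suppose that every closed geodesic has length at least $c_0$ and that $\gamma^2\mathcal A\le1$. Suppose also that, at the fields $0$ and $b$, the spectrum below $c_0$ consists of one simple eigenvalue. Then, for $|\varepsilon|\le c_0/4$,*

$$
D(\varepsilon,b)=\frac1{(\gamma_b-i\varepsilon)^2}+O\Big(\frac{\sqrt{\mathcal A}}{\gamma}\Big), \tag{16}
$$

*with a constant that depends only on $c_0$.*

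*Proof.* Put $s=1-i\varepsilon$. On $\mathbb H$, the kernel of $(-\Delta-s(1-s))^{-1}$ is
$$R_s(d)=\frac1{2\pi}\int_d^\infty\frac{e^{-(s-1/2)t}\,dt}{\sqrt{2\cosh t-2\cosh d}} .$$
Let $H_s=-(2s-1)\partial_sR_s$. This is $(2s-1)^2$ times the kernel of the squared resolvent, and $|H_s|\le CH_1\asymp(1+d)e^{-d}$. Define
$$h_{s,b}(z)=\sum_{w\ne1}e^{ib\Phi_w}H_s(d(z,wz)).$$
Selberg's unfolding formula for $R_s$ [22], differentiated in $s$, reads

$$
I:=\int_Xh_{s,b}=2\sum_{\nu,m}\cos(mb\Phi_\nu)\,\ell_\nu\Big(m\ell_\nu+\frac2{2s-1}\Big)\frac{e^{-sm\ell_\nu}}{1-e^{-m\ell_\nu}} .
$$

Since $A_{\nu m}^2=e^{-m\ell_\nu}/(1-e^{-m\ell_\nu})^2$, it follows that

$$
|I-D|\le C\sum_\nu\ell_\nu e^{-\ell_\nu}. \tag{17}
$$

Let $\psi_b$ be the normalized ground state. The spectral theorem gives

$$
h_{s,b}(z)=\frac{(2s-1)^2|\psi_b(z)|^2}{(\gamma_b-i\varepsilon)^2(1-\gamma_b-i\varepsilon)^2}+O(1). \tag{18}
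$$

Here the rest of the spectrum is bounded by a multiple of the diagonal kernel of $(2-(\nabla-ib\alpha)^2)^{-2}$. That kernel is $O(1)$ because the injectivity radius is bounded below.

In a funnel, Hardy's inequality $\int_0^\infty|f|^2e^rdr\le4\int_0^\infty|f'|^2e^rdr$, applied to $|\psi_b|$, gives

$$
\int_{r>0}|\psi_b|^2\le8\lambda_b . \tag{19}
$$

Integrating (18) over the cavity, we obtain
$$\int_{\mathcal R}h_{s,b}=(\gamma_b-i\varepsilon)^{-2}+O(\mathcal A+\gamma^{-1}).$$

For $z$ in a lead, let $z_0$ be its projection onto the lifted convex core. The broken path $z,z_0,wz_0,wz$ has angles at least $\pi/2$ and middle length at least $c_0$. Thus $d(z,wz)=2r+d(z_0,wz_0)+O(1)$. It follows that $|h_{s,b}(z)|\le Cre^{-2r}h_{1,0}(z')$, where $z'$ is any point on the same ray with $2\le r(z')\le3$. By (18) and (19),

$$
\int_{\mathcal L}|h_{s,b}|\le C\int_{2\le r\le3}h_{1,0}=O(\mathcal A+\gamma^{-1}).
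$$

It remains to bound (17). The integral over $\mathcal R$ of $\#\{w:d(z,wz)\le n+3\}$ is at most $C\mathcal Ae^n$. By unfolding, an orbit with $n\le\ell_\nu<n+1$ contributes at least $c\ell_\nu$ to it. The orbits shorter than $L$ therefore contribute $O(L\mathcal A)$ to (17).

Our estimate of $I$ at $s=1$, $b=0$ gives $\sum\ell_\nu^2e^{-\ell_\nu}=O(\gamma^{-2})$. The longer orbits thus contribute $O(\gamma^{-2}/L)$. Choosing $L=1/(\gamma\sqrt{\mathcal A})$ proves (16). ∎

The hypotheses can be met with $\gamma^2\mathcal A\to0$ throughout the crossover.

**Theorem 3.** *For each $y\ge0$ there is a sequence of models (1), with fields $B$ and escape rates $\gamma\to0$, for which the finite-dimensional laws of $u\mapsto\gamma\,\xi(\gamma u,B)$ converge to those of a centred stationary Gaussian process. Its covariance is*

$$
\lim\gamma^2K_\tau(\gamma u;B,B)=2\left\{\frac{1-u^2}{(1+u^2)^2}+\frac{(1+y)^2-u^2}{[(1+y)^2+u^2]^2}\right\}. \tag{20}
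$$

*Proof.* We use Buser's construction of surfaces from graphs [23]. Take a hyperbolic block of genus one with three boundary geodesics of unit length. Equip it with a closed, non-exact one-form supported in its interior. Glue $n$ copies along a cubic expander graph. Leave one edge that is not a bridge unglued, and attach two funnels there.

Then $\mathcal A\asymp n$, and the lengths of closed geodesics are bounded below. A test function equal to one on the core gives $\gamma=O(1/n)$.

Expansion of the graph and the Poincaré inequality on adjacent blocks give a uniform gap in the Neumann spectrum of the core. By Neumann bracketing and Hardy's inequality, the spectrum of $X$ other than $\lambda_0$ is bounded away from zero. Since $\alpha$ is uniformly bounded, the min–max principle extends this to small $b$ and gives $\lambda_b\le C(\lambda_0+b^2)$. Proposition 2 therefore applies, with error $O(n^{-1/2}\gamma^{-2})$.

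Because the one-form is not exact, the lowest magnetic Neumann eigenvalue of a block is at least $cb^2$ for small $b$. Bracketing gives $\lambda_b\ge cb^2$. By continuity there is a field $B=O(n^{-1/2})$ with $\gamma_{2B}=(1+y)\gamma$. Inserting (16) in (14) yields (20) for the classical sums of these surfaces.

For fixed $n$, let $a\to0$ in (1). The escape rate and the sum (14) tend to their hyperbolic values, uniformly in $\omega$ and for bounded $\varepsilon$. For (14) this follows by dominated convergence, with majorant $C\sum\ell_\nu^2e^{-(1-\gamma/2)m\ell_\nu}$. We can thus choose $a=a_n>0$ so that (20) still holds.

Each orbit contributes at most $C\gamma$ to $\gamma\xi$. The Lindeberg central limit theorem now gives the Gaussian limit. ∎

Equation (20) is the crossover correlator of Ref. [4], and hence the leading term of the random matrix result [5]. In the notation of Ref. [4], our $u$ and $y$ are $\omega/\Gamma$ and $y/\Gamma$, and our $\tau$ is $\Lambda$ times theirs. The magnetic dephasing rate is identified as $\gamma_{2B}-\gamma$.

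A large number of channels is not by itself enough for universality. For a fixed scatterer $\Lambda$ grows with $k$, but the correlator tends to the system-specific sum (14), and the skewness (15) persists. The universal form appears in the further limit of weak opening.

Some restriction on the metric is also needed. For certain arithmetic surfaces with $\delta>3/4$, degeneracies among the lengths make the fluctuations of the scattering phase grow like a power of $k$ [10].

## V. Conclusions

For almost every scatterer in the family (1), the trapped periodic orbits determine the time delay at each high energy, whether or not their sum converges absolutely. Orbits up to length $\beta\log k$ give an error of at most $k^{-\gamma\beta/2+o(1)}$, which reaches $k^{-1+o(1)}$ at $\beta=2/\gamma$. Under an energy average the primitive orbits acquire independent uniform phases. This fixes the correlators of all orders, at any energy shifts and magnetic fields. For the weakly open cavities of Section IV, the result reduces to a Gaussian process with the universal crossover correlator.

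The proof uses negative curvature and hyperbolic leads, and it does not cover billiards attached to straight waveguides. We also take $k\to\infty$ before closing the opening, so the corrections in powers of $1/\Lambda$ calculated in [6,7] vanish in our limit. Justifying them would require the phases of the linked tuples, whose weights alone we have bounded.
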